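# A short self-contained proof of the Penrose–Peres local central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penrose and Peres proved that a central limit theorem becomes a local one when the variable contains an independent i.i.d. sum of comparable variance. Their proof transfers the classical local limit theorems from that sum to the whole variable. We give a direct proof, using one rounding and one application of dominated convergence. It assumes no local limit theorem. The same argument shortens the proof of their general theorem in stochastic geometry.

## 1. The theorem and its background

The *span* $h_X$ of a real random variable $X$ is the largest $h>0$ such that $X$ lies almost surely in a translate of $h\mathbb Z$. Set $h_X=0$ if $X$ lies in no such translate, and $h_X=\infty$ if $X$ is constant. For $b>0$, write $h\mid b$ if $h=0$, or if $h$ is finite and $b$ is an integer multiple of $h$. Let $p_\sigma$ be the density of $N(0,\sigma^2)$, and let $\Rightarrow$ denote convergence in distribution.

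**Theorem A** (Penrose–Peres [9, Theorem 2.1]). *Let $V,V_1,V_2,\dots$ be i.i.d. For each $n$, let $Y_n,S_n,Z_n$ be integrable random variables on a common probability space. Suppose that*

1. *$Y_n$ and $S_n$ are independent, and $S_n$ has the law of $V_1+\dots+V_n$;*
2. *$n^{-1/2}\,\mathbb E|Z_n-Y_n-S_n|\to0$ and $n^{1/2}\,\mathbb P(Z_n\ne Y_n+S_n)\to0$;*
3. *$n^{-1/2}(Z_n-\mathbb EZ_n)\Rightarrow N(0,\sigma^2)$ for some $\sigma\in[0,\infty)$.*

*Then $\operatorname{Var}V\le\sigma^2$ and $n^{-1/2}(Y_n-\mathbb EY_n)\Rightarrow N(0,\sigma^2-\operatorname{Var}V)$. Moreover, if $b$ and $c_n$ are positive, $h_V\mid b$ and $c_n\sim\sqrt n$, then $\sigma>0$ and*
$$
\sup_{u\in\mathbb R}\left|c_n\,\mathbb P\big(Z_n\in[u,u+b)\big)-b\,p_\sigma\!\left(\frac{u-\mathbb EZ_n}{c_n}\right)\right|\to0. \tag{1}
$$

### Previous work

The case $Y_n=0$, $Z_n=S_n$ is the classical local limit theorem. It is due to Gnedenko [5] for lattice laws, and to Shepp [11] and Stone [12] for non-lattice laws.

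The only proof of the full Theorem A that I know is the one in [9, Section 7]. It quotes both classical theorems, and a further result on characteristic functions to exclude $\operatorname{Var}V=\infty$. It then extends the classical theorems to the normalisation $c_n$, conditions on $Y_n$, and obtains uniformity by a subsequence argument with two cases.

Other methods of passing from a central to a local limit theorem are known. Davis and McDonald [4] and Röllin and Ross [10] treat integer-valued variables. The Fourier method, with test functions of bounded spectrum, is in Breiman [3, Chapter 10]. Versions for dependent variables appear in Hafouta–Kifer [6, Section 4] and Merlevède–Peligrad–Peligrad [7, Theorem 10; 8, Section 5.1].

These Fourier criteria require either that the whole variable lies on a lattice, or that its characteristic function is small away from the origin. Theorem A guarantees neither. If $V$ is integer-valued, then $Y_n+S_n$ need not be lattice, while $|\mathbb Ee^{2\pi i(Y_n+S_n)}|=|\mathbb Ee^{2\pi iY_n}|$ need not be small.

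### What is new

The contribution is the proof. Its main observation is that rounding down to the lattice of $V$ preserves both the event in (1) and the independent summand $S_n$. The Fourier method then applies directly to the whole variable. This has three consequences.

- None of the three results quoted in [9] is needed. The two classical local theorems come out as special cases.
- Uniformity in $u$ and the normalisation $c_n$ require no separate estimates.
- A single inequality, (4) below, gives both the dominating function and the bound $\operatorname{Var}V\le\sigma^2$.

**Section 2 is the entire proof.** Beyond basic integration theory, it uses only Fourier inversion and Lévy's continuity theorem, together with the ordinary central limit theorem for the statement about $Y_n$. Its two lemmas are forms of standard Fourier arguments, and both are proved in full. Section 3 is a supplement, which reproves the general geometric theorem of [9].

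## 2. Proof of Theorem A

Write $q_X(t)=1-|\mathbb Ee^{itX}|^2$. This vanishes exactly when $e^{itX}$ is almost surely constant. For $t\neq0$, that means $X$ lies in a translate of $(2\pi/|t|)\mathbb Z$, which forces $|t|h_X\ge2\pi$.

**Lemma 1.** *For integrable $V$, we have $q_V(t)/t^2\to\operatorname{Var}V\in[0,\infty]$ as $t\to0$. If $T>0$ and $Th_V<2\pi$, then there is $a>0$ with $q_V(t)\ge at^2$ for $|t|\le T$.*

*Proof.* Let $D$ be the difference of two independent copies of $V$. Then $q_V(t)=\mathbb E(1-\cos tD)$. Fatou's lemma and the inequality $1-\cos x\le x^2/2$ give $q_V(t)/t^2\to\frac12\mathbb ED^2=\operatorname{Var}V$.

If $Th_V<2\pi$, then $q_V(t)/t^2$ is continuous and positive on $0<|t|\le T$, and its limit at $0$ lies in $(0,\infty]$. So it is bounded away from zero. ∎

**Lemma 2.** *Let $h\mid b$ and $c_n\sim\sqrt n$. Let $x_n$ be real numbers, and let $W_n$ be random variables, with values in $h\mathbb Z$ if $h>0$. Suppose that*

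(a) *$W_n/c_n+x_n\Rightarrow N(0,\sigma^2)$;*

(b) *for each $T>0$ with $Th<2\pi$ there is $a>0$ such that, for all large $n$, $|\mathbb Ee^{itW_n}|\le e^{-ant^2}$ on $[-T,T]$.*

*Then $\sigma>0$ and $c_n\mathbb P(0\le W_n<b)-b\,p_\sigma(x_n)\to0$.*

*Proof.* Let $\chi_n$ be the characteristic function of $W_n/c_n+x_n$, and take $T,a$ as in (b). Then $\chi_n(s)\to e^{-\sigma^2s^2/2}$. Also $|\chi_n(s)|\le e^{-as^2/2}$ for $|s|\le Tc_n$ and large $n$. In particular $\sigma^2\ge a>0$.

Let $\gamma$ be bounded, measurable, continuous at $0$ and zero outside $[-T,T]$. Put
$$
g(x)=\frac1{2\pi}\int\gamma(t)e^{itx}\,dt. \tag{2}
$$
By Fubini's theorem and the substitution $s=c_nt$,
$$
c_n\mathbb Eg(W_n)-\gamma(0)p_\sigma(x_n)
=\frac1{2\pi}\int\Big[\gamma(s/c_n)\chi_n(s)-\gamma(0)e^{-\sigma^2s^2/2}\Big]e^{-isx_n}\,ds\ \longrightarrow\ 0. \tag{3}
$$
The limit holds because the integrand tends to zero pointwise and is dominated by $2\sup|\gamma|\,e^{-as^2/2}$.

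*If $h>0$*, take $T=\pi/h$ and $\gamma(t)=h\sum_{j=0}^{b/h-1}e^{-ijht}$ on $[-T,T]$. Then $g=\mathbf 1_{[0,b)}$ on $h\mathbb Z$ and $\gamma(0)=b$. So (3) is the claim.

*If $h=0$*, every $T$ is allowed. By Fourier inversion, (3) then holds with $\gamma(0)=\int g$ for every continuous integrable $g$ whose Fourier transform has compact support. We squeeze $\mathbf 1_{[0,b)}$ between two such functions. Let
$$
k(x)=\frac14\int_{-1}^1(1-|t|)^2e^{itx}\,dt=\frac{x-\sin x}{x^3},\qquad k(0)=\frac16 .
$$
This function lies between two positive multiples of $1/(1+x^2)$. So a random variable $\zeta$ with density proportional to $k^2$ satisfies $\mathbb P(|\zeta|\ge|y|)\le Ck(y)$ for some constant $C$ and all $y$. For $\varepsilon>0$, put
$$
g_0(x)=\mathbb P(0\le x+\varepsilon\zeta<b),\qquad g_1(x)=Ck\Big(\frac x\varepsilon\Big)+Ck\Big(\frac{x-b}\varepsilon\Big).
$$
If exactly one of $x$ and $x+\varepsilon\zeta$ lies in $[0,b)$, then $\varepsilon|\zeta|\ge\min(|x|,|x-b|)$. Hence
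$$
g_0-g_1\le\mathbf 1_{[0,b)}\le g_0+g_1 .
$$
Both $k$ and $k^2$ have compactly supported Fourier transforms, and $g_0$ is the convolution of $\mathbf 1_{[0,b)}$ with a rescaling of $k^2$. So (3) applies to $g_0$ and $g_1$, whose integrals are $b$ and $2C\varepsilon\int k$. Therefore
$$
\limsup_n\big|c_n\mathbb P(0\le W_n<b)-b\,p_\sigma(x_n)\big|\le2C\varepsilon\,p_\sigma(0)\int k .
$$
Let $\varepsilon\to0$. ∎

**Proof of Theorem A.** Put $Z_n'=Y_n+S_n$. By hypotheses 2 and 3, $n^{-1/2}(Z_n'-\mathbb EZ_n)\Rightarrow N(0,\sigma^2)$. For *any* random variable $Y$ independent of $S_n$,
$$
\big|\mathbb Ee^{it(Y+S_n)}\big|\le\big|\mathbb Ee^{itV}\big|^n\le e^{-nq_V(t)/2}. \tag{4}
$$

*The variance bound.* Take $Y=Y_n$ and $t=n^{-1/2}$ in (4), and let $n\to\infty$. Lemma 1 gives $e^{-\sigma^2/2}\le e^{-(\operatorname{Var}V)/2}$. Thus $\operatorname{Var}V\le\sigma^2$.

*The limit law of $Y_n$.* By hypothesis 2, $\mathbb EZ'_n-\mathbb EZ_n=o(\sqrt n)$. So by independence,
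$$
\mathbb Ee^{it(Y_n-\mathbb EY_n)/\sqrt n}\cdot\mathbb Ee^{it(S_n-\mathbb ES_n)/\sqrt n}\to e^{-\sigma^2t^2/2}.
$$
The second factor tends to $e^{-t^2(\operatorname{Var}V)/2}$ by the central limit theorem. Divide by it and apply Lévy's continuity theorem.

*The local limit.* It suffices to prove that the difference in (1) tends to zero along an arbitrary sequence $u=u_n$. Let $h=h_V$. Write $\lfloor x\rfloor_h=h\lfloor x/h\rfloor$ if $h>0$, and $\lfloor x\rfloor_0=x$. Set
$$
W_n=\lfloor Z'_n-u_n\rfloor_h,\qquad x_n=\frac{u_n-\mathbb EZ_n}{c_n}.
$$
Rounding moves a number by at most $h$, so condition (a) of Lemma 2 holds.

Next, $W_n$ equals $S_n$ plus a function of $Y_n$. This is clear if $h=0$. If $h>0$, choose a constant $s_n$ with $S_n-s_n\in h\mathbb Z$ almost surely. Then
$$
W_n=\lfloor Y_n+s_n-u_n\rfloor_h-s_n+S_n\quad\text{almost surely.}
$$
So (4) and Lemma 1 give condition (b).

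Finally, since $h\mid b$, the events $\{0\le W_n<b\}$ and $\{u_n\le Z_n'<u_n+b\}$ coincide. Lemma 2 gives $\sigma>0$ and
$$
c_n\mathbb P(u_n\le Z'_n<u_n+b)-b\,p_\sigma(x_n)\to0 .
$$
Replacing $Z_n'$ by $Z_n$ changes this expression by at most $c_n\mathbb P(Z_n\ne Z_n')\to0$. ∎

## 3. Supplement: the geometric theorem

Let $X_1,X_2,\dots$ be i.i.d. points of $\mathbb R^d$ with a bounded, almost everywhere continuous density $f$. All random points carry i.i.d. marks from a fixed distribution, independent of their locations. Geometric operations act on locations only. Let $B(K)$ be the closed ball of radius $K$ about $0$.

Let $H$ be a measurable, translation-invariant real function of finite marked point sets. We may take $H(\emptyset)=0$. Suppose $nr_n^d\to\rho\in(0,\infty)$, and define:

- $H_n=H(r_n^{-1}\{X_1,\dots,X_n\})$;
- $V_{m,K}$, the value of $H$ on $m$ independent uniform points of $B(K)$;
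- $G_m$, the value of $H$ on $m$ independent standard Gaussian points;
- $h(H)=\liminf_m h_{G_m}$.

Assume one of the following two conditions.

**(FR)** For some $\tau>0$, $H(\mathcal X\cup\mathcal Y)=H(\mathcal X)+H(\mathcal Y)$ whenever $\mathcal X$ and $\mathcal Y$ are more than $\tau$ apart. In this case put $\kappa=0$.

**(NN)** $H(\mathcal X)=\sum_{x\in\mathcal X}\xi(x;\mathcal X)$, where $\xi$ is measurable, translation invariant, and depends only on the $\kappa\ge1$ nearest neighbours. That is, $\xi(x;\mathcal X)$ is unchanged when $\mathcal X$ is restricted to the smallest closed ball about $x$ containing at least $\kappa$ other points.

**Theorem B** ([9, Theorem 5.1]). *Suppose that all $H_n$ and $V_{m,K}$ are integrable, that $h_{G_m}<\infty$ for some $m>\kappa$, and that $n^{-1/2}(H_n-\mathbb EH_n)\Rightarrow N(0,\sigma^2)$. Then $\sigma>0$ and $h(H)<\infty$. Moreover, (1) holds with $Z_n=H_n$ and $c_n=\sqrt n$ whenever $h(H)\mid b$.*

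We keep the shielded configurations of [9], which go back to Avram and Bertsimas [1]. We use them only to prove the following inequality. This removes the need in [9] for Egorov's theorem, for padding a random sum with auxiliary variables, and for approximating $b$ by multiples of small spans. The inequality also yields the convergence of the spans.

**Lemma 3.** *For $m>\kappa$ and $K>0$ there is $\delta>0$ such that, for all large $n$,*
$$
|\mathbb Ee^{itH_n}|\le\exp\big(-\delta n\,q_{V_{m,K}}(t)\big)\qquad\text{for every }t\in\mathbb R .
$$

*Proof. Shields.* Call $\mathcal X$ *shielded at $0$* if it has exactly $m$ points in $B(K)$ and satisfies the appropriate condition below.

- Under (FR), put $\beta=K+\tau$ and require no points in $B(\beta)\setminus B(K)$.
- Under (NN), put $\beta=5K$. Fix a finite partition of $B(5K)\setminus B(4K)$ into Borel cells of positive volume and diameter less than $K$. Require exactly $\kappa+1$ points in each cell and none in $B(4K)\setminus B(K)$.

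For such $\mathcal X$,
$$
H(\mathcal X)=H(\mathcal X\cap B(K))+H(\mathcal X\setminus B(K)). \tag{5}
$$
This is immediate under (FR). Under (NN), a point of $\mathcal X\cap B(K)$ has at least $\kappa$ others within distance $2K$, while the points of $\mathcal X\setminus B(K)$ are more than $3K$ away. A point $y\in\mathcal X\setminus B(K)$ has $|y|>4K$. Some cell supplies it with $\kappa$ other points within distance $(|y|-5K)_++K<|y|-K$. So no nearest-neighbour ball contains points of both groups, and (5) follows. Shielding at other centres is defined by translation.

*Conditioning.* Since $f$ is positive at some continuity point, $f\ge\theta>0$ on some cube $Q$. Independently for each $i$, colour $X_i$ red with probability $\theta\mathbf 1_Q(X_i)/f(X_i)$. Given that it is red, a point is uniform on $Q$.

Rescale all points by $r_n^{-1}$. For some $\eta>0$ and all large $n$, the cube $r_n^{-1}Q$ contains at least $\eta n$ disjoint balls $z_j+B(\beta)$. Call $j$ *good* if the sample is shielded at $z_j$ and all its points in the inner ball $z_j+B(K)$ are red. Let $N$ be the number of good indices.

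For each red point in an inner ball, reveal only which inner ball contains it. Reveal all other points completely. This determines the good indices. Now also reveal the points in the inner balls that are not good.

Conditionally on all this, the hidden points are independent and uniform in their balls, with independent marks. Apply (5) at each good centre in turn; deleting the inner points at one centre does not affect shielding at the others. We find that $H_n$ is a revealed quantity plus the sum of $N$ conditionally independent copies of $V_{m,K}$. Writing $q=q_{V_{m,K}}(t)\in[0,1]$, we obtain as in (4)
$$
|\mathbb Ee^{itH_n}|\le\mathbb Ee^{-qN/2}. \tag{6}
$$

*Counting.* Shielding at $z_j$ prescribes a fixed number $\ell$ of points in $z_j+B(\beta)$, distributed among sets of fixed positive volume. There are constants $\theta_1,\theta_2>0$ such that, for large $n$, a given point is red and in a given one of these sets with probability at least $\theta_1/n$, and lies in $z_j+B(\beta)$ with probability at most $\theta_2/n$. Thus
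$$
\mathbb P(j\text{ is good})\ge\binom n\ell\Big(\frac{\theta_1}n\Big)^\ell\Big(1-\frac{\theta_2}n\Big)^n\longrightarrow\frac{\theta_1^\ell e^{-\theta_2}}{\ell!}>0 .
$$
So $\mathbb EN\ge\alpha n$ for some $\alpha\in(0,1]$ and all large $n$.

Changing one coloured point changes $N$ by at most $2$. We now use Azuma's argument [2]. Each of the $n$ increments $\Delta$ of the Doob martingale of $N$ satisfies $|\Delta|\le2$. By convexity, the conditional mean of $e^{-\lambda\Delta}$ is at most $\cosh2\lambda\le e^{2\lambda^2}$. Taking $\lambda=\alpha q/4\le q/2$ gives
$$
\mathbb Ee^{-qN/2}\le\mathbb Ee^{-\lambda N}\le e^{-\lambda\alpha n+2\lambda^2n}\le e^{-\alpha^2nq/8}.
$$
With (6), this proves the lemma. ∎

**Proof of Theorem B.** Let $R(X)$ be the set of $t$ for which $e^{itX}$ is almost surely constant. It is a closed subgroup of $\mathbb R$. It equals $\mathbb R$, $(2\pi/h_X)\mathbb Z$ or $\{0\}$ according as $h_X$ is infinite, finite and positive, or zero.

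Suppose $m>\kappa$, $T>0$ and $Th_{G_m}<2\pi$. A function of $m$ marked points is almost everywhere constant if and only if it is so when the points are restricted to $B(K)$, for every $K$. Hence $R(V_{m,K})$ decreases to $R(G_m)$ as $K\to\infty$. The sets $R(V_{m,K})\cap[-T,T]$ are therefore eventually finite, and they decrease to $\{0\}$. So
$$
Th_{V_{m,K}}<2\pi\quad\text{for some }K. \tag{7}
$$

For this $K$ and all large $n$,
$$
R(G_n)\subseteq R(H_n)\subseteq R(V_{m,K}). \tag{8}
$$
The first inclusion holds because the law of $H_n$ is absolutely continuous with respect to that of $G_n$. The second follows from Lemma 3. Consequently, for large $n$,
$$
h_{G_n}\in\{0\}\cup\{h_{V_{m,K}}/j:\ j=1,2,\dots\}. \tag{9}
$$

By (7) and (9), $\limsup_nh_{G_n}<2\pi/T$. Letting $T$ increase to $2\pi/h_{G_m}\in(0,\infty]$ gives $\limsup_nh_{G_n}\le h_{G_m}$. This holds for every $m>\kappa$ with $h_{G_m}$ finite, and at least one such $m$ exists. Hence $h_{G_n}\to h:=h(H)<\infty$.

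If $h>0$, then $h_{G_n}=h$ for large $n$, because the set in (9) has no positive accumulation point. By (8), $H_n$ then lies in a translate of $h\mathbb Z$.

Now let $u_n$ be arbitrary, and put $W_n=\lfloor H_n-u_n\rfloor_h$ and $x_n=(u_n-\mathbb EH_n)/\sqrt n$. Condition (a) of Lemma 2 follows from the assumed central limit theorem. For large $n$, the difference $W_n-H_n$ is almost surely constant, so $|\mathbb Ee^{itW_n}|=|\mathbb Ee^{itH_n}|$. Given $T$ with $Th<2\pi$, choose $m>\kappa$ with $Th_{G_m}<2\pi$, and then $K$ as in (7). Lemmas 1 and 3 give condition (b).

Since $\{0\le W_n<b\}=\{u_n\le H_n<u_n+b\}$, Lemma 2 yields $\sigma>0$ and (1). ∎
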